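\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{tikz-cd}
\usepackage[colorlinks]{hyperref}

\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\Mfld}{\mathcal{M}\mathrm{fld}}
\newcommand{\Disk}{\mathcal{D}\mathrm{isk}}
\newcommand{\PSh}{\mathcal{P}\mathrm{sh}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

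\title{Embedding calculus and corks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Knudsen and Kupers proved that embedding calculus cannot tell apart
homeomorphic, simply connected, compact smooth $4$-manifolds, so that such
manifolds have equivalent spaces of links. We give a short proof of this
theorem. It uses the cork theorem in place of smoothing theory and the
results of Freedman and Quinn, and for closed manifolds it takes place
entirely in the smooth category.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the spaces $\Emb(N,M)$ of smooth embeddings into a
$4$-manifold $M$. Viro asked whether, for $N=S^1$, their algebraic topology
can detect the smooth structure of $M$ \cite{Viro}. Arone and Szymik showed
that $\pi_0$ and $\pi_1$ cannot \cite{AS}, and Knudsen and Kupers then
settled the simply connected case \cite[Theorem A]{KK}. Our purpose is to
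give a simpler proof of their result.

\begin{atheorem}[Knudsen--Kupers]\label{athm:links}
Homeomorphic, simply connected, compact smooth $4$-manifolds $M$ and $M'$
satisfy
\[\Emb(\sqcup_k S^1,M)\simeq\Emb(\sqcup_k S^1,M')\qquad\text{for every }k\geq0.\]
\end{atheorem}

Like them, we use the embedding calculus of Goodwillie and Weiss
\cite{Weiss,GW}. This theory sees $M$ through the presheaf $\E_M$ of
embeddings of finite unions of disks into $M$, and it approximates
$\Emb(N,M)$ by the space $T_\infty\Emb(N,M)$ of derived maps $\E_N\to\E_M$.
The approximation is exact in codimension at least $3$. Its failure in
codimension $0$ is the content of \cite[Theorem B]{KK}, which we also reprove.

\begin{atheorem}[Knudsen--Kupers]\label{athm:tower}
For $M$ and $M'$ as in Theorem \ref{athm:links}, the space
$T_\infty\Emb(M',M)$ has a homotopy invertible element. Consequently,
$\Emb(M',M)\to T_\infty\Emb(M',M)$ fails to be a weak equivalence when $M$
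and $M'$ are closed and not diffeomorphic.
\end{atheorem}

The compact manifolds in these statements are implicitly closed in \cite{KK}.
We also allow a boundary, at the cost of a short extra argument in Section
\ref{sec:boundary}.

Both theorems follow at once from an equivalence $\E_M\simeq\E_{M'}$. Knudsen
and Kupers obtain one by showing that $\E_M$ depends only on the underlying
topological manifold and a vector bundle structure on its tangent
microbundle. They then compare two such structures using the homotopy groups
of $\Top(4)/\mathrm{O}(4)$ in low degrees, whose computation rests on the disk
embedding theorem \cite{FQ}. The first step has since been subsumed in the
smoothing theory for presheaves of Krannich and Kupers \cite{KrKu2} (see
\cite[\S2.2]{Kupers}), which leaves the second step in place.

We take neither step. By the cork theorem, a result of smooth handle theory,
a closed $M'$ is obtained from $M$ by exchanging a compact contractible
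submanifold $C$ for another one $C'$. Moreover, $C$ and $C'$ are the
complements of two embeddings of a single contractible manifold $D$ in $S^4$.
Three observations show that the exchange does not affect the presheaf.
\begin{enumerate}
\item The presheaf of $D$ is that of $\R^4$ (Lemma \ref{lem:contractible}).
Thus a map $\E_D\to\E_{S^4}$ amounts to a tangent frame of $S^4$, and all
frames are alike.
\item This map determines the presheaf of the complement, relative to its
boundary (Proposition \ref{prop:complement}).
\item Equivalences relative to the boundary can be glued (Proposition
\ref{prop:gluing}).
\end{enumerate}
Each has a proof of about a paragraph. In the closed case no microbundles or
topological embeddings appear, and the homeomorphism is used only to match
the intersection forms.

The three observations have precedents, although we prove them from scratch.
The first is a special case of an argument of Galatius and Randal-Williams
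\cite[\S4]{GRW}. The second is a form of isotopy extension for embedding
calculus \cite[Theorem 6.1]{KK}, \cite{KrKu1}, with contractibility taking
the place of a convergence hypothesis. The third is a form of the gluing
property of factorization homology \cite{AF,KrKu1}. That a cork twist becomes
trivial after capping off to $S^4$ was exploited by Matveyev \cite{Matveyev}
and pointed out by Kirby \cite{Kirby}. What we add is the use of this fact to
compare presheaves.

\tableofcontents

\section{Preliminaries}

Manifolds and embeddings are smooth unless stated otherwise, and spaces of
embeddings carry the weak $C^\infty$-topology. We regard topological
categories as $\infty$-categories and write $\PSh(\mathcal C)$ for presheaves
of spaces on $\mathcal C$. Its mapping spaces are the derived mapping spaces
of enriched presheaves, and its colimits are objectwise homotopy colimits.
Besides the Yoneda lemma, we use that a functor from $\mathcal C$ to a
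cocomplete $\infty$-category extends to a colimit-preserving functor on
$\PSh(\mathcal C)$ \cite[Theorem 5.1.5.6]{HTT}.

\subsection{Embedding calculus}
Let $\Mfld$ be the category of manifolds without boundary and embeddings.
Let $\Disk_n$ be the full subcategory on the manifolds $\sqcup_k\R^n$ with
$k\geq0$, and let $\Disk$ be the full subcategory on all of these with
$n\leq4$. A manifold $M$ determines the presheaf
\[\E_M=\Emb(-,M)\in\PSh(\Disk).\]
If $M$ has a boundary, $\E_M$ means the presheaf of the interior $\mathring M$.
For $N$ of dimension $n\leq 4$ we restrict to $\Disk_n$ and set, as in
\cite{BW},
\[T_\infty\Emb(N,M)=\Map_{\PSh(\Disk_n)}(\E_N,\E_M).\]
The following convergence theorem \cite{GW,GK} enters only in the last step
of the proof of Theorem \ref{athm:links}, exactly as it does in \cite{KK}.

\begin{theorem}[Goodwillie--Klein--Weiss]\label{thm:gkw}
If $N$ is closed and $\dim M-\dim N\geq3$, then
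$\Emb(N,\mathring M)\to T_\infty\Emb(N,M)$ is a weak equivalence.
\end{theorem}

\subsection{Manifolds with boundary}
Fix a closed $3$-manifold $\Sigma$. The objects of $\Mfld_\Sigma$ are
$4$-manifolds whose boundary is identified with $\Sigma$ and equipped with a
germ of a collar. The morphism spaces $\Emb_\partial(-,-)$ consist of the
embeddings that, in collar coordinates, agree with the identity to infinite
order along $\Sigma$. For each $X\in\Mfld_\Sigma$, gluing along $\Sigma$ and
extending embeddings by the identity defines a functor
\[X\cup-\colon\Mfld_\Sigma\lra\Mfld.\]
Let $\Disk_\Sigma\subset\Mfld_\Sigma$ be the full subcategory on the objects
isomorphic to $\Sigma\times[0,1)\sqcup U$ for some $U\in\Disk_4$. An object
$C\in\Mfld_\Sigma$ determines the presheaf
\[\E_{C,\partial}=\Emb_\partial(-,C)\in\PSh(\Disk_\Sigma).\]

\subsection{Configuration spaces}
For $U=\sqcup_k\R^n$ and $M\in\Mfld$, let $F_U(M)$ be the space of ordered
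configurations $(x_1,\dots,x_k)\in\Conf_k(M)$ together with linear injections
$\ell_i\colon\R^n\to T_{x_i}M$. It is a fibre bundle over $\Conf_k(M)$. We
use the fibrations of Fadell and Neuwirth \cite{FN} in the following form.
The forgetful map $F_{U'\sqcup U}(M)\to F_{U'}(M)$ is a fibre bundle, and its
fibre over a point with underlying configuration $T$ is $F_U(M\setminus T)$.
For $n=0$ this is the usual statement about $\Conf_k(M)$.

\begin{lemma}\label{lem:jets}
Taking $1$-jets at the origins defines weak equivalences
\[\Emb(U,M)\lra F_U(M)\qquad\text{and}\qquad
\Emb_\partial(\Sigma\times[0,1)\sqcup U,C)\lra F_U(\mathring C).\]
Here $U\in\Disk$ and $M\in\Mfld$ in the first case, and $U\in\Disk_4$ and
$C\in\Mfld_\Sigma$ in the second.
\end{lemma}

\begin{proof}
This is the standard shrinking argument. Choose a metric on $M$ or $C$ that
is a product near the boundary. Compress each $\R^n$ onto its $\epsilon$-ball,
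and $[0,1)$ onto $[0,\epsilon)$, by diffeomorphisms equal to the identity
near $0$. Follow these by $\exp\circ\,\ell_i$ and by the collar of $C$. For
small $\epsilon$, this lifts any compact family in $F_U$ to a family of
\emph{standard} embeddings.

Conversely, any compact family of embeddings can be deformed, without changing
its image in $F_U$, to the standard family for any small enough $\epsilon$.
First precompose with the compressions, which are isotopic to the identity,
and then move to the standard family along shortest geodesics. The two
families have the same $1$-jets at the origins and along $\Sigma$, so this
path consists of embeddings when $\epsilon$ is small. Applying the two
statements to a disk in $F_U$ with a lift of its boundary proves the lemma.
\end{proof}

Finally, we recall a form of the Seifert--van Kampen theorem
\cite[Theorem A.3.1]{HA}.

\begin{theorem}\label{thm:svk}
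Let $\{Y_V\}_{V\in\cO}$ be an order-preserving family of open subsets of a
space $Y$, indexed by a poset. If the subposet $\{V\mid y\in Y_V\}$ has
contractible nerve for each $y\in Y$, then $\hocolim_{V\in\cO}Y_V\to Y$ is a
weak equivalence.
\end{theorem}

\section{Exchanging contractible submanifolds}\label{sec:exchange}

The goal of this section is the following result.

\begin{theorem}\label{thm:exchange}
Let $C,C',D\in\Mfld_\Sigma$ be compact and contractible. Suppose that
$\E_{D\cup C}$ and $\E_{D\cup C'}$ are both equivalent to $\E_{S^4}$, as is
the case if $D\cup C\cong S^4\cong D\cup C'$. Then
\[\E_{X\cup C}\simeq\E_{X\cup C'}\qquad\text{for every }X\in\Mfld_\Sigma.\]
\end{theorem}

\subsection{Contractible manifolds}

\begin{lemma}\label{lem:contractible}
Let $Q$ and $Z$ be $4$-manifolds without boundary and $P\subset Q$ an open
subset. If $P$ and $Q$ are contractible, then
$\E_{P\sqcup Z}\to\E_{Q\sqcup Z}$ is an equivalence.
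\end{lemma}

\begin{proof}
Let $T\subset P$ be finite. Both $P\setminus T$ and $Q\setminus T$ are simply
connected by general position. The inclusion $P\setminus T\to Q\setminus T$
is a homology isomorphism by excision and the five lemma, so it is a homotopy
equivalence. Induction along the Fadell--Neuwirth fibrations shows that
$\Conf_k(P)\to\Conf_k(Q)$ is a weak equivalence for all $k$. So is
$F_U(P)\to F_U(Q)$, since the first bundle is the restriction of the second.
The space $F_U(P\sqcup Z)$ is the disjoint union of the spaces
$F_{U'}(P)\times F_{U''}(Z)$ over the decompositions $U=U'\sqcup U''$, and
likewise for $Q$. Now apply Lemma \ref{lem:jets}.
\end{proof}

\subsection{Complements}
Fix a compact contractible $D\in\Mfld_\Sigma$ and an embedding
$b\colon\R^4\to\mathring D$. By a \emph{pointed presheaf} we mean an object
of $\PSh(\Disk)$ under $\E_{\R^4}$, that is, a presheaf $G$ with a point of
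$G(\R^4)$. We write $\Map_*$ for mapping spaces of pointed presheaves.
Embeddings extended by the identity of $D$ preserve $b$, so
\[\Phi(V)=(\E_{D\cup V},b)\]
defines a functor from $\Mfld_\Sigma$ to pointed presheaves.

\begin{proposition}\label{prop:complement}
If $C\in\Mfld_\Sigma$ is compact and contractible, then the map
\[\E_{C,\partial}\lra\Map_*(\Phi(-),\Phi(C))\]
induced by $\Phi$ is an equivalence of presheaves on $\Disk_\Sigma$.
\end{proposition}

\begin{proof}
Set $S=D\cup C$ and evaluate at $V=\Sigma\times[0,1)\sqcup U$. The manifold
$D\cup V$ is the disjoint union of $U$ and the contractible manifold
$D\cup\Sigma\times[0,1)$. By Lemma \ref{lem:contractible}, the embedding
$b\sqcup\mathrm{id}_U$ therefore induces an equivalence of pointed presheaves
from the representable presheaf $\E_{\R^4\sqcup U}$ to $\Phi(V)$. By the
Yoneda lemma, the map in question is then identified with the map from
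$\Emb_\partial(V,C)$ to the homotopy fibre of the middle column in the
commuting diagram
\[\begin{tikzcd}[column sep=large]
\Emb_\partial(V,C)\arrow[r,"e\mapsto b\sqcup e|_U"]\arrow[d]&
\Emb(\R^4\sqcup U,S)\arrow[r,"\simeq"]\arrow[d]&
F_{\R^4\sqcup U}(S)\arrow[d]\\
\{b\}\arrow[r]&\Emb(\R^4,S)\arrow[r,"\simeq"]&F_{\R^4}(S).
\end{tikzcd}\]
The marked maps are weak equivalences by Lemma \ref{lem:jets}, and the right
column is a fibre bundle with fibre $F_U(S\setminus b(0))$. It remains to
show that the composite
\[\Emb_\partial(V,C)\lra F_U(\mathring C)\lra F_U(S\setminus b(0))\]
is a weak equivalence. The first map is one by Lemma \ref{lem:jets}. Since
$\Sigma$ bounds a compact contractible manifold, it is a homology sphere, and
so $S$ is a homotopy sphere by the van Kampen and Mayer--Vietoris theorems.
Thus $S\setminus b(0)$ is contractible, as is its open subset $\mathring C$.
The second map is therefore a weak equivalence by Lemmas
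\ref{lem:contractible} and \ref{lem:jets}.
\end{proof}

\subsection{Gluing}
Given $X\in\Mfld_\Sigma$, let
\[G_X\colon\PSh(\Disk_\Sigma)\lra\PSh(\Disk)\]
be the colimit-preserving extension of the functor $V\mapsto\E_{X\cup V}$.

\begin{proposition}\label{prop:gluing}
For every $C\in\Mfld_\Sigma$ we have $G_X(\E_{C,\partial})\simeq\E_{X\cup C}$.
\end{proposition}

\begin{proof}
Let $\cO$ be the poset of open subsets $V\subset C$ that contain $\Sigma$ and
belong to $\Disk_\Sigma$. For finite $T\subset C$, consider the members of
$\cO$ containing $T$. A thin collar together with small balls around the
points of $T\setminus\Sigma$ is such a member, and it can be chosen inside any
two given ones. This subposet is therefore cofiltered, and its nerve is
contractible. Hence Theorem \ref{thm:svk} applies to the open subsets
$F_U(\mathring V)\subset F_U(\mathring C)$ and to the open subsets
$F_U(X\cup V)\subset F_U(X\cup C)$. The maps of Lemma \ref{lem:jets} are
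natural for open inclusions, so we obtain equivalences
\[\colim_{V\in\cO}\E_{V,\partial}\simeq\E_{C,\partial}
\qquad\text{and}\qquad
\colim_{V\in\cO}\E_{X\cup V}\simeq\E_{X\cup C}.\]
The presheaves $\E_{V,\partial}$ are representable, so $G_X$ carries the
first colimit to the second.
\end{proof}

\subsection{Proof of Theorem \ref{thm:exchange}}
The space $\E_{S^4}(\R^4)\simeq\mathrm O(5)$ has two path components, which
are exchanged by a reflection of $S^4$. Any two choices of point on
$\E_{S^4}$ thus give equivalent pointed presheaves, and the hypothesis implies
that $\Phi(C)\simeq\Phi(C')$. By Proposition \ref{prop:complement}, we have
$\E_{C,\partial}\simeq\E_{C',\partial}$. By Proposition \ref{prop:gluing},
\[\E_{X\cup C}\simeq G_X(\E_{C,\partial})\simeq G_X(\E_{C',\partial})
\simeq\E_{X\cup C'}.\]
This proves the theorem. \qed

\section{Corks and exotic $4$-manifolds}

We now combine Theorem \ref{thm:exchange} with the cork theorem.

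\subsection{Closed manifolds}
Two classical results supply all that we need about $4$-manifolds. The first
is \cite[Theorem 2]{Wall}.

\begin{theorem}[Wall]\label{thm:wall}
Closed simply connected $4$-manifolds with isomorphic intersection forms are
h-cobordant.
\end{theorem}

\begin{theorem}[Curtis--Freedman--Hsiang--Stong, Matveyev]\label{thm:cork}
Let $M$ and $M'$ be h-cobordant closed simply connected $4$-manifolds. There
are a closed $3$-manifold $\Sigma$ and compact $X,C,C'\in\Mfld_\Sigma$, with
$C$ and $C'$ contractible, such that
\[M\cong X\cup C,\qquad M'\cong X\cup C',\qquad C\cup C\cong S^4\cong C\cup C'.\]
\end{theorem}

The decompositions are due to \cite{CFHS,Matveyev}, and the last two
diffeomorphisms are the statement labelled ``Fact'' in \cite{Matveyev}. A
short proof of the whole theorem by handle moves is given in \cite{Kirby}.
There the h-cobordism is shown to be a product outside a contractible
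h-cobordism $A$ from $C$ to $C'$. Addenda (B) and (C) of that paper say that
$A$ and $C\times[0,1]$ are $5$-balls, and their boundaries are $C\cup C'$ and
$C\cup C$.

\begin{corollary}\label{cor:closed}
If $M$ and $M'$ are homotopy equivalent closed simply connected
$4$-manifolds, then $\E_M\simeq\E_{M'}$.
\end{corollary}

\begin{proof}
With suitable orientations the intersection forms are isomorphic, so Theorems
\ref{thm:wall} and \ref{thm:cork} apply. Take $D=C$ in Theorem
\ref{thm:exchange}.
\end{proof}

\subsection{Manifolds with boundary}\label{sec:boundary}
A reader interested only in closed manifolds may skip this subsection. We
first remove the hypothesis on spheres from Theorem \ref{thm:exchange}.

\begin{corollary}\label{cor:any}
If $C,C'\in\Mfld_\Sigma$ are compact and contractible, then
$\E_{X\cup C}\simeq\E_{X\cup C'}$ for every $X\in\Mfld_\Sigma$.
\end{corollary}

\begin{proof}
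Both $C\cup C$ and $C\cup C'$ are homotopy $4$-spheres, so their presheaves
are equivalent to $\E_{S^4}$ by Corollary \ref{cor:closed}. Again take $D=C$
in Theorem \ref{thm:exchange}.
\end{proof}

We use two further published results. The first is the cork theorem for
compact manifolds \cite{CFHS} (see also the introduction of \cite{MS}): if two
compact simply connected $4$-manifolds are h-cobordant relative to the
boundary, then one is obtained from the other by exchanging a compact
contractible submanifold of the interior for another. The second replaces
Wall's theorem: a smooth structure on the boundary of a compact topological
$5$-manifold $W$ extends over $W$ if an obstruction in
$H^4(W,\partial W;\Z/2)$ vanishes \cite[Essay IV \S10, Essay V \S5]{KS}.

\begin{corollary}\label{cor:compact}
If $M$ and $M'$ are homeomorphic compact simply connected $4$-manifolds, then
$\E_M\simeq\E_{M'}$.
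\end{corollary}

\begin{proof}
The closed case is contained in Corollary \ref{cor:closed}. In general, a
homeomorphism of closed $3$-manifolds is isotopic to a diffeomorphism, so we
may choose a homeomorphism $M\to M'$ that is a diffeomorphism on the
boundary. It identifies the boundary of the topological manifold
$W=M\times[0,1]$ with the smooth manifold
$M\cup(\partial M\times[0,1])\cup M'$. Since
\[H^4(W,\partial W;\Z/2)\cong H_1(M;\Z/2)=0,\]
this smooth structure extends, making $W$ a smooth h-cobordism from $M$ to
$M'$ relative to the boundary. Hence $\mathring M\cong X\cup C$ and
$\mathring M'\cong X\cup C'$ with $C$ and $C'$ compact and contractible, and
Corollary \ref{cor:any} applies.
\end{proof}

\subsection{Proof of Theorems \ref{athm:links} and \ref{athm:tower}}
Fix an equivalence $\E_{M'}\simeq\E_M$, given by Corollary \ref{cor:closed} in
the closed case and by Corollary \ref{cor:compact} in general.

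\begin{proof}[Proof of Theorem \ref{athm:links}]
Let $L=\sqcup_kS^1$. Pushing along a collar shows that $\Emb(L,M)$ is
equivalent to $\Emb(L,\mathring M)$, and likewise for $M'$. Restricting our
equivalence to $\Disk_1$, we obtain
\begin{align*}
\Emb(L,M)&\simeq\Map_{\PSh(\Disk_1)}(\E_L,\E_M)&&\text{(Theorem \ref{thm:gkw})}\\
&\simeq\Map_{\PSh(\Disk_1)}(\E_L,\E_{M'})\\
&\simeq\Emb(L,M')&&\text{(Theorem \ref{thm:gkw})}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{athm:tower}]
The restriction of our equivalence to $\Disk_4$ is a homotopy invertible
element of $T_\infty\Emb(M',M)$. If $M$ and $M'$ are closed, an embedding
$M'\to M$ has open and closed image and is therefore a diffeomorphism. So
$\Emb(M',M)$ is empty when they are not diffeomorphic.
\end{proof}

\subsection{Remarks on the scope of the method}

\begin{remark}
The finite stages of the Taylor tower are the mapping spaces obtained by
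bounding the number of disks. Our equivalence therefore identifies the whole
towers for $\Emb(N,M)$ and $\Emb(N,M')$, for any $N$ of dimension at most $4$.
\end{remark}

\begin{remark}
Section \ref{sec:exchange} applies word for word in every dimension at least
$3$. What is special to dimension $4$ is the appearance of standard spheres in
Theorem \ref{thm:cork}. Indeed, Corollary \ref{cor:any} fails in higher
dimensions: an exotic sphere is obtained from the standard one by regluing a
disk, and embedding calculus detects some exotic spheres
\cite[Theorem C]{KK}.
\end{remark}

\begin{remark}
Corollary \ref{cor:any} places no condition on the fundamental group of $X$.
We do not, however, recover the intermediate result of \cite[\S3]{KK} that the
Taylor tower depends only on the formally smooth structure. That result also
applies to pairs of manifolds that are not known to be related by corks.
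\end{remark}

\end{document}
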